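\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Ga}{\Gamma}
\newcommand{\tG}{\tilde G}
\newcommand{\tL}{\tilde L}
\newcommand{\cF}{\mathcal F}
\newcommand{\al}{\alpha}
\newcommand{\thet}{\vartheta}
\newcommand{\dd}{\partial}

\begin{document}

\title[Fundamental Domains for Lorentz Bi-Quotients]
{Polyhedral Fundamental Domains for Lorentz Bi-Quotients: A Short Proof}
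\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga_1$ and $\Ga_2$ be discrete subgroups of the same finite level in
$\widetilde{\mathrm{SU}}(1,1)$, with $\Ga_2$ cyclic. Under a condition on a
common fixed point, A.~Pratoussevitch constructed fundamental domains with
totally geodesic faces for the left-right action of $\Ga_1\times\Ga_2$, and
showed that they are compact polyhedra if the action is co-compact. We give a
short self-contained proof of both theorems. It rests on the observation that
these domains arise by minimising the trace over the part of an orbit that lies
in a fixed slab, on which the trace is a proper function.
\end{abstract}

\subjclass[2020]{Primary 53C50; Secondary 32S25, 51M20, 52B10}
\keywords{Lorentz space form, polyhedral fundamental domain, bi-quotient.}

\maketitle

\section{Introduction}

A Dirichlet region selects from each orbit the points at which a proper
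function, the distance from a base point, is smallest. A Lorentz metric does not
supply such a function, and fundamental polyhedra in Lorentz manifolds are
usually found in other ways. In this paper we show that the polyhedra of
A.~Pratoussevitch~\cite{Pr11} can nevertheless be treated like Dirichlet
regions. This leads to a short proof of her main results, Theorems A and B
below.

\medskip
The manifold in question is the universal cover $\tG$ of $G=\mathrm{SU}(1,1)$
with its biinvariant Lorentz metric. For two subgroups $\Ga_1,\Ga_2\subset\tG$
the group $\Ga=\Ga_1\times\Ga_2$ acts isometrically by
$(g_1,g_2)\cdot a=g_1ag_2^{-1}$. Bi-quotients $\Ga_1\backslash\tG/\Ga_2$ with
$\Ga_2$ cyclic occur among the standard Lorentz space forms of R.S.~Kulkarni and
F.~Raymond~\cite{KR}, and as links of quasi-homogeneous $\mathbb Q$-Gorenstein
surface singularities, see~\cite{Pr11}.

\medskip
The construction goes back to Th.~Fischer~\cite{Fi}, who treated left actions of
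groups of level one; his proof was simplified in~\cite{BKNRS}. (For these two
works we rely on the account in~\cite{Pr07}.) Left actions of groups of higher
level were treated in~\cite{BPR,Pr07}, and left-right actions in~\cite{Pr11}.
Two infinite series of examples were computed by N.~Bin Turki and
A.~Pratoussevitch~\cite{BTP}. In the cone $\R_+\times\tG$ one forms a union $P$
of infinitely many prisms, and one projects the faces of $P$ to~$\tG$. The
proofs in~\cite{Pr07,Pr11} estimate the position of each prism, study $\dd P$
locally by a dimension count, determine the prism to which a face belongs, and
obtain compactness by an argument with sequences.

\medskip
We replace these steps by two observations. First, there is a slab in $\tG$ on
which the trace is positive and proper, and $P$ is defined by the minimum of the
trace over the points of an orbit in this slab. Local finiteness of the prisms,
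local finiteness of the faces and compactness all follow from this properness.
Second, away from countably many surfaces the functions defining the faces take
no positive value twice. The tiling property and the explicit description of a
face then follow together from one chain of inclusions,
formula~\eqref{chain}.

\medskip
The construction and the statements are those of~\cite{Pr11}. So are the profile
of a single prism (our Lemma~\ref{prism}) and the idea of regarding $\dd P$ as a
graph over~$\tG$. No result of that paper is assumed. Minimising a proper
function over orbits is Dirichlet's classical argument. F.~Kassel and
T.~Kobayashi~\cite{KK} use it in pseudo-Riemannian symmetric spaces with a
pseudo-distance, which produces different domains.

\medskip
We now state the hypotheses. The group $\tG$ acts on the unit disc $\D$ through
$\mathrm{PSU}(1,1)=\tG/Z$, where $Z\cong\Z$ is the centre. A subgroup has
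\emph{level}~$k$ if its intersection with $Z$ has index $k$ in~$Z$.

\medskip\noindent
{\bf Condition ($*$):}
The subgroups $\Ga_1$ and $\Ga_2$ are discrete and have the same finite
level~$k$, and $\Ga_2$ is cyclic. There is a point $u\in\D$ whose stabilisers in
the images of $\Ga_1$ and $\Ga_2$ in $\mathrm{PSU}(1,1)$ are non-trivial. Their
orders $p_1$ and $p_2$ satisfy $p:=\lcm(p_1,p_2)>k$.

\medskip
Section~\ref{prelim} fixes coordinates. In Section~\ref{elements} we describe
half-spaces, prisms and the polytope $P$ by functions. Theorems A and B are
stated and proved in Section~\ref{results}. There we also explain a finite
stabiliser that has to be taken into account when $p_1$ and $p_2$ are not
coprime. Section~\ref{examples}, on which the proofs do not depend, contains
examples and an explicit bound for the prisms needed to compute a fundamental
domain.

\section{Preliminaries}
\label{prelim}

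We identify $(z,w)\in\C^2$ with the matrix
$\left(\begin{smallmatrix}\bar w&z\\ \bar z&w\end{smallmatrix}\right)$ and put
$$\langle(z_1,w_1),(z_2,w_2)\rangle=\re(z_1\bar z_2-w_1\bar w_2).$$
Then $\langle a,a\rangle=-\det a$. Hence $G$ is the quadric
$\langle a,a\rangle=-1$, and multiplication by elements of $G$ on either side
preserves the form. The form induces the Lorentz metric of~$G$.

\medskip
For $v\ne0$ the set $G\cap v^\perp$ is a totally geodesic surface. Indeed,
$v^\perp$ contains the position vector of each of its points, so it is transverse
to~$G$. Moreover a geodesic $\gamma$ of $G$ satisfies
$\ddot\gamma=\langle\dot\gamma,\dot\gamma\rangle\gamma$, so it stays in the span
of $\gamma(0)$ and $\dot\gamma(0)$.

\medskip
The cone $L=\R_+\cdot G=\{|z|<|w|\}$ is a group with universal cover
$$\tL=\{(z,\al,r)\in\C\times\R\times\R_+ : |z|<r\},\qquad
\pr(z,\al,r)=(z,re^{i\al}).$$
The unit element is $e=(0,0,1)$, and $\tG\subset\tL$ is given by $r^2-|z|^2=1$.
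We call $\al$ the \emph{argument}. The scaling
$\lambda(z,\al,r)=(\lambda z,\al,\lambda r)$, $\lambda>0$, commutes with left and
right multiplication and identifies $\tL$ with $\R_+\times\tG$. The resulting
\emph{radial projection} $\tL\to\tG$ is $\Ga$-equivariant. A function $f$ on
$\tL$ is \emph{homogeneous} if $f(\lambda a)=\lambda f(a)$. For a continuous
homogeneous function $f$, the boundary of $\{f\le1\}$ is $\{f=1\}$.

\medskip
After conjugating both groups we may take $u=0$. The stabiliser of $u$ in $\tG$
is the one-parameter group $R(t)=(0,-t,1)$. We have $Z=R(\pi\Z)$ and
\begin{equation}\label{rot}
R(t)(z,\al,r)=(ze^{it},\al-t,r),\qquad
R(t)(z,\al,r)R(-t)=(ze^{2it},\al,r).
\end{equation}
The stabiliser $(\Ga_i)_u$ is a discrete subgroup of $R(\R)$ that contains
$\Ga_i\cap Z=R(\pi k\Z)$ with index~$p_i$, so it is generated by $R(\pi k/p_i)$.
Also $\Ga_2=(\Ga_2)_u$, because the image of $\Ga_2$ commutes with a non-trivial
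rotation about~$u$. Therefore
$$(\Ga_1)_u\Ga_2=\langle d\rangle,\qquad\text{where}\quad
d=R(\thet),\quad \thet=\frac{\pi k}{p}<\pi.$$
The $\Ga$-orbit of $e$ is
$$S=\Ga_1\Ga_2=\Ga_1\cup\Ga_1d\cup\dots\cup\Ga_1d^{p-1}.$$
Being a finite union of cosets of a discrete subgroup, \emph{$S$ has only
finitely many points in any compact set}. For $x\in\Ga_1(u)$ let
$T(x)=\{g\in S: g(u)=x\}$. Then $T(x)=g\langle d\rangle$ for every $g\in T(x)$.
From now on the letter $x$ ranges over~$\Ga_1(u)$.

\section{The Elements of the Construction}
\label{elements}

We define continuous homogeneous functions on $\tL$ by
$$\ell(z,\al,r)=r\cos\bigl(\min(|\al|,\pi/2)\bigr),\qquad
\ell_g(a)=\ell(g^{-1}a)\quad(g\in\tG).$$
Thus $\ell$ is half the trace where $|\al|<\pi/2$, and zero elsewhere. By the
invariance of the bilinear form,
\begin{equation}\label{linear}
\ell_g(a)=-\langle\pr g,\pr a\rangle\qquad\text{whenever }\ell_g(a)>0.
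\end{equation}
The tangent hyperplane at $g$ and the two half-spaces bounded by it are
$$E_g=\{\ell_g=1\},\qquad H_g=\{\ell_g\le1\},\qquad I_g=\{\ell_g\ge1\}.$$
The prisms and the polytope of the construction are
$$Q_x=\bigcap_{g\in T(x)}H_g,\qquad P=\bigcup_xQ_x.$$
These are the sets denoted by the same letters in \cite[Section~3]{Pr11}. We put
$$q_x=\sup_{g\in T(x)}\ell_g,\qquad \Phi=\inf_x q_x,\qquad
B=\{(z,\al,r)\in\tL:|\al|\le\thet/2\},$$
so that $Q_x=\{q_x\le1\}$. We call $B$ the \emph{slab}. By~\eqref{rot}, for each
$x$ the translates $gB$ with $g\in T(x)$ cover~$\tL$.

\begin{lem}\label{prism}
The function $q_x$ is continuous, positive and homogeneous. For $g\in T(x)$ it
agrees with $\ell_g$ exactly on~$gB$.
\end{lem}

\begin{proof}
Let $a=(z,\al,r)$. Since $\dist(\al,\thet\Z)\le\thet/2<\pi/2$,
formula~\eqref{rot} gives
\begin{equation}\label{profile}
q_x(ga)=\sup_{m\in\Z}\ell(d^ma)=r\cos\bigl(\dist(\al,\thet\Z)\bigr).
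\end{equation}
This is equal to $\ell(a)$ if and only if $|\al|\le\thet/2$.
\end{proof}

All the finiteness that we need comes from the sets
$$B_c=\{a\in\tG\cap B:\ell(a)\le c\},\qquad c>0.$$

\begin{lem}\label{proper}
\leavevmode
\begin{enumerate}[\rm(i)]
\item The set $B_c$ is compact. A compact set $K\subset\tG$ meets $gB_c$ for only
finitely many $g\in S$.
\item On a compact set $K\subset\tL$ we have $q_x>c$ for all but finitely
many~$x$.
\item The infimum defining $\Phi$ is attained. The function $\Phi$ is continuous,
positive, homogeneous and $\Ga$-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The set $B_c$ is closed in $\tG\cong\C\times\R$, and on it $|\al|\le\thet/2$
and $|z|<r\le c/\cos(\thet/2)$. If $gB_c$ meets $K$, then $g$ lies in the compact
set $KB_c^{-1}$.

(ii) By homogeneity we may assume, after changing $c$, that $K\subset\tG$. If
$a\in K$ and $q_x(a)\le c$, then $a\in gB_c$ for some $g\in T(x)$ by
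Lemma~\ref{prism}. Now apply~(i).

(iii) Apply (ii) with $c=\max_Kq_u$. It shows that on any compact set $K$ the
function $\Phi$ is the minimum of finitely many~$q_x$. This gives everything
except invariance. For $\gamma=(g_1,g_2)\in\Ga$ we have
$\gamma\cdot T(x)=T(g_1(x))$ and, by~\eqref{rot},
\begin{equation}\label{equiv}
\ell_{\gamma\cdot g}(\gamma\cdot a)=\ell(g_2g^{-1}ag_2^{-1})=\ell_g(a).
\end{equation}
Hence $\gamma$ permutes the functions~$q_x$.
\end{proof}

For $g\in S$ we consider the closed sets
$$A_g=\{a\in\tG:\ell_g(a)=\Phi(a)\},\qquad C_g=A_g\cap gB.$$

\begin{rem}
By Lemma~\ref{prism} and~\eqref{equiv}, $\Phi(a)$ is the minimum of $\ell$ on
$(\Ga\cdot a)\cap B$. So $C_e$ consists of those points of $\tG\cap B$ that have
the smallest trace among the points of their orbit in the slab.
\end{rem}

\begin{lem}\label{cells}
\leavevmode
\begin{enumerate}[\rm(i)]
\item The family $(C_g)_{g\in S}$ is a locally finite cover of~$\tG$.
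\item For $g\ne h$ the set $A_g\cap A_h$ is contained in a totally geodesic
surface.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Given $a\in\tG$, choose $x$ with $\Phi(a)=q_x(a)$ and then $g\in T(x)$ with
$a\in gB$. By Lemma~\ref{prism} we have $a\in C_g$. If $K\subset\tG$ is compact
and $c=\max_K\Phi$, then $K\cap C_g\subset gB_c$, and Lemma~\ref{proper}(i)
applies.

(ii) Let $a\in A_g\cap A_h$, so that $\ell_g(a)=\ell_h(a)>0$. The distinct points
$g^{-1}a$ and $h^{-1}a$ lie in $\{|\al|<\pi/2\}$, where $\pr$ is injective. Hence
$v=\pr g-\pr h$ is not zero. By~\eqref{linear} the point $a$ lies in
$\pr^{-1}(G\cap v^\perp)$.
\end{proof}

\section{The Main Results}
\label{results}

For $g\in S$ let
$$F_g=\Cl\Int(\dd H_g\cap\dd P),$$
with closure and interior taken in $\dd P$, and let $\cF_g\subset\tG$ be the
radial projection of~$F_g$. We use the term \emph{fundamental domain} as
in~\cite{Pr11}: a set that is the closure of its interior, whose translates cover
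the space, and whose interior meets no translate other than the set itself. See
also the remark after the proof.

\begin{thmA}
Assume Condition~$(*)$.
\begin{enumerate}[\rm(i)]
\item The group $\Ga$ preserves $\dd P$, and the radial projection $\dd P\to\tG$
is a $\Ga$-equivariant homeomorphism.
\item We have $\gamma\cdot F_g=F_{\gamma\cdot g}$ and
$\gamma\cdot\cF_g=\cF_{\gamma\cdot g}$ for $\gamma\in\Ga$. The sets $F_g$ and
$\cF_g$ are fundamental domains for $\Ga$ in $\dd P$ and in $\tG$ respectively.
\item The families $(F_g)_{g\in S}$ and $(\cF_g)_{g\in S}$ are locally finite.
\item For distinct $g,h\in S$ the set $\cF_g\cap\cF_h$ is contained in a totally
geodesic surface of~$\tG$.
\end{enumerate}
\end{thmA}

\begin{proof}
By Lemma~\ref{proper}(iii) we have $P=\{\Phi\le1\}$ and $\dd P=\{\Phi=1\}$. The
latter set is invariant, and $a\mapsto a/\Phi(a)$ is a continuous inverse of its
projection to~$\tG$. This proves~(i), and it remains to work in~$\tG$. The
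projection takes $\dd H_g\cap\dd P=\{\ell_g=\Phi=1\}$ onto $A_g$. Hence
$\cF_g=\Cl\Int A_g$, and $\gamma\cdot\cF_g=\cF_{\gamma\cdot g}$ by~\eqref{equiv}.

Let $\Omega$ be the set of points of $\tG$ that lie in exactly one~$A_g$. By
Lemma~\ref{cells} its complement is contained in countably many surfaces, so
$\Omega$ is dense. A point of $A_g\cap\Omega$ lies in the complement of
$\bigcup_{h\ne g}C_h$. By Lemma~\ref{cells}(i) this complement is open and
contained in~$C_g$. Therefore
\begin{equation}\label{chain}
\cF_g=\Cl\Int A_g\subset\Cl(A_g\cap\Omega)\subset\Cl\Int C_g\subset\Cl\Int A_g,
\end{equation}
and all these sets are equal.

In particular $\cF_g\subset C_g\subset A_g$, so (iii) and (iv) follow from
Lemma~\ref{cells}. The union of the sets $\cF_g$ is closed by~(iii) and
contains~$\Omega$, so it is all of~$\tG$. For $h\ne g$ the open set
$\Int\cF_g\subset A_g$ is disjoint from $A_h\cap\Omega$, hence from its
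closure~$\cF_h$. Finally $\cF_g$ is the closure of an open set, hence of its own
interior. This proves~(ii).
\end{proof}

\begin{rem}
The translates are indexed by $S$ and not by~$\Ga$. The stabiliser of $\cF_e$ is
that of $e$, namely $\{(h,h):h\in\Ga_1\cap\Ga_2\}$. Put $n=\gcd(p_1,p_2)$. The
group $\Ga_1\cap\Ga_2$ is generated by $R(\pi k/n)$ and meets $Z$ in
$R(\pi k\Z)$. By~\eqref{rot} the stabiliser therefore acts as the group of
rotations of order $n$ of the coordinate~$z$.

If $n=1$ it acts trivially on $\tG$, and no two distinct points of $\Int\cF_e$
are equivalent. If $n>1$ this stricter property fails for $\cF_e$. It holds for
the sector
$$\Cl\bigl(\Int\cF_e\cap\{z\ne0,\ 0<\arg z<2\pi/n\}\bigr),$$
whose $n$ images under the stabiliser cover $\cF_e$ and have disjoint interiors.
\end{rem}

We turn to the shape of~$F_g$. By means of $\pr$ we identify $E_e$ with the open
subset $\{|z|<|w|\}$ of the affine $3$-space $V=\{\re w=1\}$. In the same way
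each $E_g$ is an open subset of an affine $3$-space. By Lemma~\ref{prism} the
face of the prism $Q_{g(u)}$ in $E_g$ is
$$W_g:=E_g\cap\dd Q_{g(u)}=E_g\cap gB=E_g\cap H_{gd}\cap H_{gd^{-1}}.$$
For the last equality note that, on $E_e$, the inequalities
$\ell_{d^{\pm1}}\le\ell$ say that $|\al\pm\thet|\ge|\al|$.

\begin{thmB}
Assume Condition~$(*)$ and suppose that $\Ga_1\backslash\tG/\Ga_2$ is compact, as
it is when $\Ga_1$ is co-compact. Then $F_g$ is a compact polyhedron. More
precisely, it is a finite union of compact convex $3$-dimensional polytopes of
the form $W_g\cap I_{h_1}\cap\dots\cap I_{h_m}$ with $h_1,\dots,h_m\in S$.
\end{thmB}

\begin{proof}
By equivariance we may take $g=e$. The invariant continuous function $\Phi$ has a
maximum $c$ on~$\tG$. So $C_e$ is a closed subset of $B_c$ and is compact. Its
preimage in $\dd P$ is the compact set
$$Y=\{a\in W_e: q_x(a)\ge1\text{ for all }x\}.$$
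The radial projection maps $E_e$ homeomorphically onto an open subset of $\tG$
and takes $Y$ to $C_e$. Hence, by~\eqref{chain}, $F_e$ is the closure of the
interior of $Y$ in~$V$. It suffices to write $Y$ as a finite union of compact
convex polytopes $W_e\cap I_{h_1}\cap\dots\cap I_{h_m}$, for then $F_e$ is the
union of those of dimension three.

Let $K$ be a compact neighbourhood of $Y$ in~$E_e$. By Lemma~\ref{proper}(ii) we
have $q_x>1$ on $K$ for all $x$ outside a finite set~$N$. Since
$\{q_x\ge1\}=\bigcup_{h\in T(x)}I_h$, the set $Y$ is the union of the compact
sets
$$\Delta=K\cap W_e\cap\bigcap_{x\in N}I_{h_x},\qquad h_x\in T(x).$$
For fixed $h$ the argument is bounded on $h^{-1}K$, so $K$ meets $I_{hd^j}$ for
only finitely many~$j$. Thus only finitely many choices of $(h_x)$ give a
non-empty~$\Delta$. For such a choice consider the convex polyhedron
$$\Delta'=\{a=(z,w)\in V:\ |\im w|\le\tan(\thet/2),\
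\langle\pr h_x,a\rangle\le-1\text{ for }x\in N\}.$$
By~\eqref{linear} and the inclusion $Y\subset\Int K$,
$$\Delta=\Delta'\cap\{a\in\Int K:\ell_{h_x}(a)>0\text{ for }x\in N\}.$$
So $\Delta$ is both compact and open in the connected set $\Delta'$, and
$\Delta=\Delta'$. The set $W_e\cap\bigcap_{x\in N}I_{h_x}$ lies between $\Delta$
and $\Delta'$, hence it is this compact convex polytope.
\end{proof}

The radial projection takes a plane in $E_g$ into a surface of the form
$\pr^{-1}(G\cap v^\perp)$. Thus $\cF_g$ is in this case a compact polyhedron with
totally geodesic faces.

\section{Examples and an Explicit Bound}
\label{examples}

The simplest example is $\Ga_1=\Ga_2=\langle R(\pi/p)\rangle$ with $p\ge2$. There
is only one prism, and $\cF_e=\tG\cap B$. The element $(d,d)$ rotates $\cF_e$
through $2\pi/p$, as predicted by the remark after Theorem~A.

\medskip
In the examples of \cite[Section~5]{Pr11} the level is $2$, the image of $\Ga_1$
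is a triangle group of signature $(p_1,3,3)$ with $p_1=5,7,9$, and $p_2=3$. Take
$u$ to be the vertex of order~$p_1$. Then the slab has width $\thet=2\pi/15$,
$2\pi/21$, $2\pi/9$ respectively. In the first two cases $n=1$. In the third case
$n=3$, and $\cF_e$ consists of three equivalent sectors.

\medskip
To compute a fundamental domain one has to know which prisms matter. It is
pointed out in \cite[Section~1]{BTP} that the compactness argument
of~\cite{Pr11} does not give this information, and the question is settled there
for a family of triangle groups. The functions $q_x$ give a bound for every
co-compact group. The estimate~\eqref{cyl} below is the comparison of a prism
with two cylinders from \cite[Section~4]{BTP}.

\medskip
Let $\rho$ be the distance of curvature $-1$ on~$\D$. Under the hypotheses of
Theorem~B the quotient $\Ga_1\backslash\D$ is compact. Choose $\sigma$ such that
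every point of $\D$ is at distance at most $\sigma$ from $\Ga_1(u)$, and define
$\delta>0$ by $\cosh(\delta/2)=1/\cos(\thet/2)$.

\begin{prop}
Let $N_0=\{x\in\Ga_1(u):\rho(u,x)\le2(\sigma+\delta)\}$. A point of $\dd Q_u$
that lies in no $\Int Q_x$ with $x\in N_0$ lies in no $Q_x$ with $x\notin N_0$.
In particular, with the outer closure and interior taken in $E_e$,
$$F_e=\Cl\Int\Bigl(W_e\setminus\bigcup_{x\in N_0}\Int Q_x\Bigr).$$
\end{prop}

\begin{proof}
Let $a\in\tG$ satisfy $q_u(a)\le q_x(a)$ for all $x\in N_0$. By homogeneity it
suffices to show that $q_u(a)<q_x(a)$ for $x\notin N_0$. Put $t_x=\rho(a(u),x)$.
An element $(z,\al,r)$ of $\tG$ maps $u=0$ to a point of modulus $|z|/r$, so it
moves $u$ by the distance $t$ with $\cosh(t/2)=r$. We apply this to $g^{-1}a$
with $g\in T(x)$ and obtain from~\eqref{profile}
\begin{equation}\label{cyl}
\frac{\cosh(t_x/2)}{\cosh(\delta/2)}\le q_x(a)\le\cosh(t_x/2).
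\end{equation}
Since $\cosh(s+t)\ge\cosh s\cosh t$ for $s,t\ge0$, it follows that
$t_x>t_y+\delta$ implies $q_x(a)>q_y(a)$.

Suppose that $t_u>\sigma+\delta$. On the segment from $u$ to $a(u)$ choose a
point whose distance from $u$ lies in $(\sigma+\delta,\sigma+2\delta]$, and let
$y$ be a point of $\Ga_1(u)$ within distance $\sigma$ of it. Then $y\in N_0$ and
$t_u>t_y+\delta$, which contradicts $q_u(a)\le q_y(a)$. Hence
$t_u\le\sigma+\delta$.

Now choose $y\in\Ga_1(u)$ with $t_y\le\sigma$. Then $y\in N_0$. For $x\notin N_0$
we have $t_x>\sigma+\delta\ge t_y+\delta$, and so $q_x(a)>q_y(a)\ge q_u(a)$.
This proves the first assertion. It shows that the set in brackets is the set $Y$
from the proof of Theorem~B, which gives the second.
\end{proof}

\end{document}
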